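\documentclass[preprint,superscriptaddress]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\nn}{\nonumber}
\newcommand{\cL}{{\cal L}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\sg}{{\mathsf g}}
\begin{document}
\title{On Existence and Thermodynamics of Rotating Bardeen Black Hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We extend the first law of the Bardeen black hole to rotating solutions of the same field equations. For a Lagrangian that behaves as $F^p$ at weak field with $p>1$, and is convex in the magnetic field outside the horizon, we prove that a non-extremal magnetic black hole has exact rotating exterior solutions close to it if and only if $p\le 3/2$. This admits the Bardeen and Hayward black holes. The rotating Bardeen solutions obey the first law with the area entropy and a factor multiplying $dM$. In contrast to the static case, no redefinition of the entropy can remove this factor. Their moment of inertia is strictly larger than that of the Newman--Janis metric.
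\end{abstract}

\maketitle

A stationary black hole with surface gravity $\kappa$ and horizon area $A_H$ has the temperature and entropy \cite{bek}
\be
T=\frac{\kappa}{2\pi},\qquad S=\frac{A_H}{4},
\label{area}
\ee
in units $G=c=\hbar=k_B=1$.

For the Bardeen black hole \cite{bardeen}, which is a magnetic monopole of nonlinear electrodynamics \cite{abg}, these quantities do not satisfy $dM=T\,dS$ at fixed charge $q$. Two remedies are in use \cite{review}. One replaces the area law by $\int dM/T$ \cite{sharif}. The other keeps the area law and writes \cite{ma}
\be
C_M\,dM=T\,dS+\Phi_q\,dq .
\label{static1}
\ee
Singh and Siwach \cite{singh}, assuming the area law and using the results of \cite{zhang,gulin}, traced the factor $C_M$ to the mass that appears in the Lagrangian. The role of the couplings is now well understood for static black holes \cite{fan,ortin,tosh}. The static family cannot rule out the first remedy, however, because $dM/T$ at fixed $q$ is a one-form in one variable and is always exact.

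Rotation supplies a second variable. The first law has been derived for rotating black holes of nonlinear electrodynamics on the assumption that they exist \cite{rasheed,zhang,bjs}, but to our knowledge none has been constructed for the Bardeen Lagrangian. Studies of rotating regular black holes use Newman--Janis metrics \cite{bambi,li}. These do not solve the field equations \cite{rodrigues}, even at first order in the spin, as shown by Kubiz\v n\'ak, Tahamtan and Sv\'{\i}tek \cite{kts}, who also derived the correct first order equations. Exact rotating solutions are known for specially adapted electrodynamics \cite{garcia}. An induced dipole with a fractional fall-off was recently found for slow rotation in ModMax theory \cite{modmax}.

Here we construct exact rotating solutions for Lagrangians without a Maxwell limit, and show that the fall-off of the induced dipole sets a sharp limit on their existence. We then extend (\ref{static1}) to these solutions and prove that the remedy $\int dM/T$ has no such extension. The results are stated as (I)--(IV) below. The construction and the estimates are given in the Appendices.

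The theory is defined by the action
\be
{\cal S}=\frac{1}{16\pi}\int d^4x\sqrt{-\sg}\,\left[R-4\cL(F)\right],\qquad F=\frac14F_{\mu\nu}F^{\mu\nu},
\ee
where the metric $\sg$ has signature $(-+++)$. The field equations are
\be
G_{\mu\nu}=8\pi T_{\mu\nu}=2\left(\cL_FF_{\mu\rho}F_\nu{}^{\rho}-\sg_{\mu\nu}\cL\right),\qquad \nabla^\mu(\cL_FF_{\mu\nu})=0 .
\label{eom}
\ee
We consider, for $F>0$, the Lagrangians
\be
\cL=\alpha\,(\beta F)^p\,\Lambda\big((\beta F)^\epsilon\big),\qquad p>1,\quad \epsilon>0,
\label{lag}
\ee
where $\Lambda$ is smooth and positive on $[0,\infty)$ and $\alpha,\beta>0$ are couplings. We put $\sigma=4(p-1)$.

The static solution with magnetic charge $q>0$ is
\bea
&&ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad A=-q\cos\theta\,d\phi,\nn\\
&&f=1-\frac{2m(r)}{r},\qquad m(r)=M-\int_r^\infty r^2\cL\,dr,\qquad F=\frac{q^2}{2r^4}.
\label{static}
\eea
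On it $\cL_F\sim r^{-\sigma}$. The functions $w=2F\cL_F$ and $v=1+2F\cL_{FF}/\cL_F$ satisfy
\be
r\cL'=-2w,\qquad (r^2w)'=-2vrw,\qquad r^2f''+2(1-f)=4r^2w,
\label{ids}
\ee
where a prime denotes $d/dr$. We call the black hole \emph{admissible} if the largest zero $r_h$ of $f$ is simple and $w>0$, $v>0$ for $r\ge r_h$. The last two conditions say that the energy density is increasing and convex in the magnetic field.

The main examples are \cite{fan}
\be
\cL=\alpha\left[\frac{(\beta F)^{\nu/4}}{1+(\beta F)^{\nu/4}}\right]^{(\nu+3)/\nu},\qquad p=\frac{\nu+3}{4},\quad \nu>1 .
\label{fw}
\ee
If the couplings are tied to the mass and the charge $q=g$ by
\be
\alpha=\frac{3M}{q^3},\qquad \beta=2q^2,
\label{tie}
\ee
then $m=M(1+x)^{-3/\nu}$ with $x=(g/r)^\nu$. This is the Bardeen metric for $\nu=2$ and the Hayward metric \cite{hayward} for $\nu=3$. One finds
\be
w=\frac{(\nu+3)\,\cL}{2(1+x)},\qquad v=\frac{\nu+1-(\nu+2)x}{2(1+x)} .
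\label{wv}
\ee
A non-extremal outer horizon has $x_h<1/2$, so all these non-extremal black holes are admissible.

By a solution we shall mean a stationary, axisymmetric, asymptotically flat exterior, symmetric under $(t,\phi)\to(-t,-\phi)$ and under reflection in the equator, and smooth up to a bifurcate Killing horizon. The horizon generator is $\xi=\partial_t+\Omega\,\partial_\phi$, and $T$ and $S$ are defined by (\ref{area}). Our first result is the following.

\medskip
\noindent (I) \emph{Take an admissible static black hole. If $p\le3/2$, it belongs to a family of exact solutions of (\ref{eom}) depending smoothly on $(S,J,q,\alpha,\beta)$ in a neighbourhood of the static values, where $J$ is the angular momentum. At $J=0$ the family reduces to (\ref{static}). If $p>3/2$, every solution sufficiently close to it has $J=\Omega=0$.}
\medskip

Here ``close'' means that $T,\Omega,q,\alpha,\beta$ change little, the metric changes by at most a small multiple of $r^{-3/4}$, and the potential by at most a small multiple of $r^{-1}$, with corresponding bounds on derivatives. The precise norm is given with the proof in Appendix A. The family for $p\le 3/2$ is continuous in this norm, so the threshold is sharp. In the class (\ref{fw}), the Bardeen black hole can be set in slow rotation, the Hayward black hole is the last that can, and those with $\nu>3$ cannot.

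The origin of the threshold is visible at first order in $\Omega$. Replace $d\phi$ by $d\phi-\Omega\,\omega(r)dt$ in the metric and by $d\phi-\Omega\,u(r)dt$ in the potential. The field equations become \cite{kts}
\be
-(r^4\omega')'=(2r^6w\,u')'=\frac{4r^4w}{f}(u-\omega),\qquad \omega(r_h)=u(r_h)=1 .
\label{slow}
\ee
We show in Appendix A that the decaying solution has $u=r^{-s_1+o(1)}$, where $s_\ell$ is the positive root of
\be
s_\ell(s_\ell+\sigma-1)=\ell(\ell+1).
\label{ind}
\ee
The Maxwell value is $s_1=2$, the Bardeen value is $\sqrt2$ and the Hayward value is $1$. For $p>3/2$ we have $s_1<1$, and the induced electric field overtakes the monopole field at large distance, however small the spin.

Let us now derive the first law for $p\le3/2$. The argument is that of \cite{rasheed,zhang,bjs}, but the surface terms must be checked for the present fall-off. We use the mass variation formula \cite{bch}. For a family of stationary, axisymmetric black holes, with $\partial_t$, $\partial_\phi$ and the coordinate position of the horizon held fixed, it reads
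\be
\delta M-T\delta S-\Omega\,\delta J=\int\left[\frac12\sqrt{-\sg}\,T^{\mu\nu}\delta \sg_{\mu\nu}-\xi^\nu\delta\big(\sqrt{-\sg}\,T^t{}_\nu\big)\right]d^3x .
\label{bchf}
\ee
Our metrics are flat up to $O(r^{-3/4})$ and $\partial_\phi$ is tangent to the spheres of constant $r$. The surface terms discarded at infinity in (\ref{bchf}) are therefore $O(r^{-1/2})$.

Define $\cZ^{\mu\nu}=\sqrt{-\sg}\,\cL_FF^{\mu\nu}$ and $\hat\cZ^{ij}=\cZ^{ij}-\xi^i\cZ^{tj}+\xi^j\cZ^{ti}$. With the stress tensor (\ref{eom}), $4\pi$ times the integrand of (\ref{bchf}) is
\be
\sqrt{-\sg}\left(\partial_\alpha\cL\,\delta\alpha+\partial_\beta\cL\,\delta\beta\right)+\frac12\hat\cZ^{ij}\delta F_{ij}+\partial_i\big(\xi^\nu A_\nu\,\delta\cZ^{ti}\big).
\label{integrand}
\ee
The last term integrates to zero, because $\xi^\nu A_\nu$ is bounded and vanishes on the horizon, while $\delta\cZ^{tr}=O(r^{-\sigma})$. The field equations give $\partial_i\hat\cZ^{ij}=0$, so $\hat\cZ^{ij}=-\varepsilon^{ijk}\partial_k\Psi$. Up to sign, $d\Psi$ is the contraction of $\xi$ with the dual of $\cL_FF_{\mu\nu}$. Hence $\Psi$ has a constant value $\psi_q$ on the bifurcation sphere, where $\xi=0$. Also $|d\Psi|=O(r^{-1-\sigma})$, so we may take $\Psi=0$ at infinity. The middle term of (\ref{integrand}) then integrates to $4\pi\psi_q\delta q$, and
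\be
dM=T\,dS+\Omega\,dJ+\psi_q\,dq+\psi_\alpha\,d\alpha+\psi_\beta\,d\beta,\qquad \psi_{\alpha,\beta}=\frac1{4\pi}\int\sqrt{-\sg}\;\partial_{\alpha,\beta}\cL\;d^3x .
\label{first}
\ee

Since $T\neq0$, we can use $M$ as a parameter in place of $S$. We define the \emph{rotating Bardeen black holes} as the solutions for $\nu=2$ on which (\ref{tie}) holds. They are labelled by $(M,J,q)$. Substituting (\ref{tie}) in (\ref{first}) gives our second result.

\medskip
\noindent (II) \emph{The rotating Bardeen black holes satisfy, exactly in $J$ and with $S=A_H/4$,}
\be
C_M\,dM=T\,dS+\Omega\,dJ+\Phi_q\,dq,\qquad C_MM=2TS+2\Omega J+\Phi_q\,q,
\label{main}
\ee
\emph{where}
\be
C_M=1-\frac{1}{4\pi M}\int\sqrt{-\sg}\,\cL\,d^3x,\qquad \Phi_q=\psi_q+\frac{2\beta\psi_\beta-3\alpha\psi_\alpha}{q}.
\ee

The Smarr relation follows by applying the first law to the rescaled solutions $\sg\to c^2\sg$, $A\to cA$, $\alpha\to\alpha/c^2$, $\beta\to c^2\beta$, which preserve (\ref{tie}). At $J=0$ we get $C_M=r_h/2M=r_h^3/(r_h^2+g^2)^{3/2}$ and $\Phi_q=3gr_h/[2(r_h^2+g^2)]$, which is the result of \cite{ma,singh}.

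The leading dependence on $J$ is fixed by the moment of inertia $I=(\partial J/\partial\Omega)_{\Omega=0}$. The entropy is even in $J$, so (\ref{first}) gives
\be
S(M,J,q,\alpha,\beta)=\pi r_h^2-\frac{J^2}{2IT_H}+O(J^4),
\label{entropy}
\ee
where $r_h$, $I$ and $T_H=f'(r_h)/4\pi$ refer to the static solution with the same $(M,q,\alpha,\beta)$. The Newman--Janis metric has $J=Ma$ and $\Omega=a/(r_+^2+a^2)$, and thus $I=Mr_h^2$. In Appendix B we prove that the true value is larger.

\medskip
\noindent (III) \emph{For every non-extremal Bardeen black hole, with $x_h=g^2/r_h^2$,}
\be
0<\frac{2-3x_h}{8}\left[1-(1+x_h)^{-5/2}\right]\le\frac{I}{Mr_h^2}-1\le\frac54\,x_h ,
\label{bounds}
\ee
\emph{and}
\be
\left(\frac{\partial (IT_H)}{\partial\alpha}\right)_{M,q,\beta}<0 .
\label{mono}
\ee

The last inequality decides between the two remedies.

\medskip
\noindent (IV) \emph{On the rotating Bardeen family, in no neighbourhood of a non-extremal static member are there functions $\tilde S$ and $\tilde\Phi$ such that}
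\be
dM=T\,d\tilde S+\Omega\,dJ+\tilde\Phi\,dq .
\label{naive}
\ee

Suppose there were. Subtracting (\ref{main}) at fixed $q$ gives $T\,d(\tilde S-S)=(1-C_M)\,dM$. Then $\tilde S-S$ is independent of $J$, and so is its derivative $(1-C_M)/T$. On the other hand, (\ref{first}) and (\ref{entropy}) give
\be
\frac{(1-C_M)M}{T}=\frac{\alpha\psi_\alpha}{T}=-\alpha\frac{\partial S}{\partial\alpha}=-\alpha\frac{\partial(\pi r_h^2)}{\partial\alpha}+\frac{J^2}{2}\,\alpha\frac{\partial}{\partial\alpha}\frac{1}{IT_H}+O(J^4).
\ee
The coefficient of $J^2$ is positive by (\ref{mono}), which is a contradiction.

In summary, the Bardeen black hole has exact rotating counterparts in its own theory. They obey the first law with the area entropy, while the entropy $\int dM/T$ cannot be extended to them. The results hold for $|J|$ below a bound that we have not estimated, and for $p>3/2$ they do not exclude rotating solutions far from the static one. They concern the exterior and the horizon, and we make no claim that the rotating solutions have a regular centre.

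\newpage

\section*{Appendix A: Construction of the rotating solutions}

We apply the implicit function theorem to complex fields on the Euclidean section. This device was used for black holes with negative cosmological constant in \cite{cdk}, and our gauge fixing is of the DeTurck type \cite{deturck}.

\emph{1. The fields.} Let $\bar\sg=f\,d\tau^2+dr^2/f+r^2(d\theta^2+\sin^2\theta\,d\varphi^2)$ be the Euclidean metric of the given black hole. It is smooth on $\mathbb R^2\times S^2$ when $\tau$ has period $2\pi/\bar\kappa$, with $\bar\kappa=f'(r_h)/2$. We use complex fields that are independent of $\tau$ and $\varphi$, and on which $\tau\to-\tau$ acts as complex conjugation. Under each of the maps $(\tau,\varphi)\to(-\tau,-\varphi)$ and $\theta\to\pi-\theta$, metrics and vector fields are to be invariant and potentials are to change sign.

A perturbation $(h,a)$ in this class has an imaginary \emph{odd} part $(h_{\tau\varphi},a_\tau)$ and a real \emph{even} part, made of the diagonal components of $h$, $h_{r\theta}$ and $a_\varphi$. Scalars such as $F$ are real, so $\cL(F)$ needs no analytic continuation.

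Let $\zeta(r)$ be smooth, zero near $r_h$ and one for large $r$. For real $k$ and $\Omega$, let $\Theta$ be the smooth algebraic map of covariant tensors that fixes $dr$ and $d\theta$ and sends
\be
d\tau\to(1+k\zeta)\,d\tau,\qquad d\varphi\to d\varphi-i\Omega(1+k)\zeta\,d\tau .
\ee
We look for solutions of the form
\be
\sg=\Theta(\bar\sg+h),\qquad A=\Theta\Big(-q\cos\theta\,d\varphi-ie_0\zeta\,\frac{\cos\theta}{r}\,d\tau+a\Big),
\label{ansatz}
\ee
where the real constant $e_0$ is an unknown if $p=3/2$ and is zero otherwise.

The substitution $(1+k)\tau=it$, $\varphi=\phi-\Omega t$ turns (\ref{ansatz}) into a real Lorentzian field, which is asymptotically flat in $(t,\phi)$ if $h$ decays. Let $\varrho$ be the $\bar\sg$-distance from $r=r_h$. Near $\varrho=0$, smooth invariant tensors are built from $d\varrho^2+\bar\kappa^2\varrho^2d\tau^2$, $\varrho\,d\varrho$, $\varrho^2d\tau$ and tensors on the sphere, with coefficients smooth in $\varrho^2$. These are smooth in the Kruskal coordinates $\varrho\,e^{\pm\kappa t}$, where $\kappa=\bar\kappa/(1+k)$. So $r=r_h$ is a bifurcate Killing horizon with surface gravity $\kappa$ and angular velocity $\Omega$, and $\xi^\nu A_\nu$ vanishes on it.

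Let $C^n_\gamma$ be the weighted H\"older space of $C^{n,1/2}$ fields in our class whose Cartesian components have $j$-th derivatives $O(r^{-\gamma-j})$. In this Appendix $\delta$ denotes the number $3/4$. We put
\be
{\cal X}_\eta=C^4_\delta\times C^4_{1+\eta}\ni(h,a),\qquad {\cal Y}_\eta=C^2_{2+\delta}\times C^2_{3+\eta}.
\ee
In (I), ``close'' means that the solution has the form (\ref{ansatz}) with $(h,a)$ small in ${\cal X}_0$, with $k,\Omega,e_0$ small, and with $q,\alpha,\beta$ near their given values.

\emph{2. The equations.} Let $X$ be the vector field $\sg$-dual to $\Theta({\rm div}_{\bar\sg}h)$, and define
\bea
\cE_1&=&\Theta^{-1}\left[G_{\mu\nu}-8\pi T_{\mu\nu}+2\nabla_{(\mu}X_{\nu)}\right],\nn\\
\cE_2&=&\Theta^{-1}\left[\cL_F^{-1}\nabla^\mu(\cL_FF_{\mu\nu})\right],\qquad \cE_3=\frac{A_H}{4}-S .
\eea
Where $\zeta$ is constant, $\Theta$ is a constant linear change of the coordinates $(\tau,\varphi)$ and drops out. Thus $k$ and $\Omega$ enter only in a compact shell.

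For $0\le\eta<\min(\delta,4\epsilon)$, the pair $(\cE_1,\cE_2)$ is a smooth map from a neighbourhood of zero in ${\cal X}_\eta$ to ${\cal Y}_\eta$, and it is smooth in the parameters. For $\cE_1$ this follows from $T_{\mu\nu}=O(r^{-4p})$. At large $r$, the expression $r^3\cE_2$ is a smooth function of the angles, the parameters and the quantities
\be
\bar\sg+h-\sg_{\rm flat},\quad r\,\partial(\bar\sg+h),\quad r^2\partial a,\quad r^3\partial^2a,\quad r^{-4\epsilon},
\label{small}
\ee
all of which lie in $C^2_\eta$. It is enough to check that $r^3\cE_2$ vanishes when they do. This means that
\be
A=-q\cos\theta\,d\phi+e_0\frac{\cos\theta}{r}\,dt
\label{asym}
\ee
must solve the flat space equation for $\cL\propto F^p$. The invariant of (\ref{asym}) is $F=(q^2-e_0^2)/2r^4$, which does not depend on $\theta$. So $\cL_F\propto r^{-\sigma}$ and the magnetic equation holds. The electric equation is
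\be
e_0\,\nabla\cdot\Big(r^{-\sigma}\nabla\frac{\cos\theta}{r}\Big)=e_0(\sigma-2)\frac{\cos\theta}{r^{3+\sigma}}=0,
\ee
which holds because $e_0=0$ or $\sigma=2$. This exact asymptotic solution is what allows the borderline case $p=3/2$.

\emph{3. The index.} We use the following result \cite{lm}. Let a second order elliptic operator approach, at a power rate on a three-dimensional Euclidean end, an elliptic operator that is homogeneous under dilations. Call $\gamma$ exceptional if the limiting operator has a homogeneous solution whose degree has real part $-\gamma$. The exceptional values are discrete. For any other $\gamma$ the operator is Fredholm from $C^{n+2}_\gamma$ to $C^n_{\gamma+2}$, and its cokernel is the kernel of the formal adjoint at weight $1-\gamma$. The kernel does not change between consecutive exceptional values.

The proof of this result joins an inverse on the end to an interior parametrix, and both can be averaged over a compact symmetry group. It therefore applies to our $\tau$-independent fields, and only limiting solutions in our class count. If the limiting operator has constant coefficients, a homogeneous solution whose degree has real part above $-1$ solves it as a distribution at the origin, and so is a polynomial. In that case $(0,1)$ contains no exceptional value.

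Linearize $(\cE_1,\cE_2)$ in $(h,a)$ at the static solution, with $-1/2<\eta<\delta$ not exceptional. The dependence of $\cE_1$ on $a$, and of $\cE_2$ on $h$, is of first order and decays faster than ${\cal Y}_\eta$ requires. These terms are compact, so only the two diagonal blocks contribute to the index.

The gravitational block is elliptic. Indeed, if its symbol annihilates $h$, the Bianchi identity shows that $h$ is transverse. The symbol of the Einstein tensor then shows that $h$ is pure gauge, and a transverse pure gauge $h$ is zero. Up to compact terms the block is formally self-adjoint, and its limit has constant coefficients. Since $\delta$ and $1-\delta$ both lie in $(0,1)$, its index is zero.

To the electromagnetic block we may add $d[\cL_F^{-1}{\rm div}(\cL_Fa)]$, which vanishes in our class. At a covector $n$, its symbol is then minus the quadratic form $|n|^2|a|^2+(v-1)\varepsilon(n,a)^2$, where $\varepsilon$ is the unit area form of the spheres. This is definite because $v>0$, and $v\to1+\sigma/2$ at infinity. The block is self-adjoint for the measure $\cL_F\,d{\rm vol}$, so its cokernel consists of smooth solutions with $|a|=O(r^{\sigma+\eta})$.

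Let $Y(\theta)$ be the Legendre polynomial of degree $\ell$ in $\cos\theta$, and $\lambda=\ell(\ell+1)$. The harmonics in our class are $a_\tau=ie(r)Y$ with $\ell$ odd, and $a_\varphi=-q\psi(r)\sin\theta\,\partial_\theta Y$ with $\ell\ge2$ even. They obey
\be
(r^2\cL_Fe')'=\frac{\lambda\cL_F}{f}\,e,\qquad (f\cL_F\psi')'=\frac{\lambda v\cL_F}{r^2}\,\psi .
\ee
In each case a solution regular at $r_h$ is unique up to scale and has increasing modulus, so it contains the growing power at infinity. Thus $e\sim r^{s_\ell+\sigma-1}$ and $\psi\sim r^{t_\ell+\sigma+1}$, where $t_\ell\geq 2$ solves $t_\ell(t_\ell+\sigma+1)=\lambda(1+\sigma/2)$. The magnetic harmonics, with $|a|\sim\psi/r$, grow too fast to lie in the cokernel. The dimension of the cokernel is therefore at most the number of odd $\ell$ with $s_\ell<1+\eta$.

For $p<3/2$ we have $s_1>1$, and we choose $\eta>0$ as in step 2 with $\eta<s_1-1$. For $p=3/2$ we have $s_\ell=\ell$ and choose $\eta>0$ as in step 2. The one possible cokernel direction is then balanced by the unknown $e_0$. The equation $\cE_3$ is balanced by $k$. So for $p\le3/2$ the linearization of $(\cE_1,\cE_2,\cE_3)$ in all the unknowns has non-negative index, and it is invertible once its kernel is shown to be zero.

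\emph{4. The gauge term.} Consider ${\cal K}Z={\rm div}_{\bar\sg}(\pounds_Z\bar\sg)$ on vector fields of our class. If ${\cal K}Z=0$ and $Z\in C^3_\delta$, integration by parts shows that $Z=Z^r\partial_r+Z^\theta\partial_\theta$ is a Killing field. The $\tau\tau$ and $\varphi\varphi$ Killing equations make it vanish at large $r$, and hence everywhere. No nonzero constant vector belongs to our class, so ${\cal K}$ has no exceptional value in $(-1,1)$. Thus ${\cal K}$ is injective even on $C^3_{\delta-1}$, and it is bounded below on $C^3_\delta$.

If $\cE_2=0$, the stress tensor is conserved. Then $\cE_1=0$ and the Bianchi identity give ${\rm div}_\sg(\pounds_X\sg)=0$. After conjugation by $\Theta$ this operator is close in norm to ${\cal K}$, so $X=0$. Small zeros of $(\cE_1,\cE_2)$ therefore solve (\ref{eom}).

In the same way, an element of the kernel of the linearization has ${\rm div}_{\bar\sg}h=0$ and solves the linearized field equations. It is smooth by ellipticity. Its even and odd parts, and each of their harmonics, are again solutions with the same fall-off.

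\emph{5. Even perturbations.} For $\ell=0$ the metric perturbation is $h+2k\zeta f\,d\tau^2$, and $a=0$. By $\cE_3$, the change of the area radius vanishes at $r_h$. It can therefore be removed by a smooth radial vector field $Z=O(r^{1-\delta})$. The field equations then say that $m$ and $\sg_{\tau\tau}\sg_{rr}$ change by constants. The first constant is zero because the perturbation is bounded at $r_h$, and the second because there is no conical singularity. So the perturbation is $\pounds_Z\bar\sg$. This decays, so $k=0$. Then ${\cal K}Z=0$, and $Z=0$ by step 4.

For $\ell\ge2$, a smooth vector field $Z=O(r^{1-\delta})$, built locally from $h$, brings the perturbation to the Regge--Wheeler gauge \cite{rw}. (The general perturbation theory of these black holes is given in \cite{moreno}.) The trace-free angular stress vanishes at first order, so the perturbation takes the form
\be
\Big[H\Big(\frac{dr^2}{f}-f\,d\tau^2\Big)+Kr^2(d\theta^2+\sin^2\theta\,d\varphi^2)\Big]Y,\qquad a_\varphi=-q\psi\sin\theta\,\partial_\theta Y .
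\ee
The relative change of the magnetic field strength is $(\lambda\psi-K)Y$. At first order $T^\tau{}_\tau=T^r{}_r$, $8\pi T_{r\theta}=-2r^2w\psi'\partial_\theta Y$, and
\be
G^\tau{}_\tau-G^r{}_r=\frac{f(r^2K')'-\lambda H}{r^2}\,Y,\qquad G_{r\theta}=\frac12\Big[\frac{(fH)'}{f}-K'\Big]\partial_\theta Y .
\ee
With $y=r^2K'$ and $z=4r^4wf\psi'$, these two Einstein equations and the equation for $A_\varphi$ read
\be
fy'=\lambda H,\qquad r^2(fH)'=fy-z,\qquad z'=4r^2wv\,(\lambda\psi-K).
\label{three}
\ee
Eliminating $H$, $K$ and $\psi$, we obtain
\be
-(c_1y')'+\frac{fy-z}{r^2}=0,\qquad -(c_2z')'+\frac{\lambda z}{4r^4wf}-\frac{y}{r^2}=0,
\label{pair}
\ee
where $c_1=f^2/\lambda$ and $c_2=1/(4r^2wv)$ are positive.

Now insert the positive functions $\hat y=2(1-f)/f$ and $\hat z=8r^2w/\lambda$, which for $\lambda=2$ describe a translation of the black hole. By (\ref{ids}), the left sides of (\ref{pair}) become $(1-f)N$ and $N$, where $N=2(1-2/\lambda)/r^2>0$. For a solution of (\ref{pair}), the ratios $U=y/\hat y$ and $V=z/\hat z$ therefore obey the Picone-type identity
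\bea
\left(c_1\hat y^2UU'+c_2\hat z^2VV'\right)'&=&c_1\hat y^2U'^2+c_2\hat z^2V'^2+\frac{\hat y\hat z}{r^2}(U-V)^2\nn\\
&&+\,N\left[(1-f)\hat yU^2+\hat zV^2\right].
\eea
The bracket on the left vanishes at $r_h$, where $U$ and $V$ are smooth in $r$ and $O(f)$. At infinity its two terms are $O(r^{1-2\delta})$ and $O(r^{-1-\sigma-2\eta})$. Hence $y=z=0$, and (\ref{three}) together with the fall-off gives $H=K=\psi=0$. The original perturbation is thus generated by $Z$. Again ${\cal K}Z=0$, so it vanishes.

\emph{6. Odd perturbations.} This step holds for every $p>1$. In Lorentzian form, an odd perturbation replaces $d\phi$ by $d\phi-\omega(r,\theta)dt$ in the metric and adds $A_t(r,\theta)dt$ to the potential. The quadratic part of the action per unit time is $\cQ/2$, where
\be
\cQ=\frac{1}{16\pi}\int\frac1f\Big[r^2\sin^2\theta\,|d\omega|^2+4\cL_F\,|dA_t+q\omega\sin\theta\,d\theta|^2\Big]r^2\sin\theta\,dr\,d\theta\,d\phi .
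\label{Q}
\ee
We allow $\omega=O(r^{-1-\delta})$ and $A_t=O(r^{-\gamma})$ with any $\gamma>1/2$. Integration by parts then produces no terms at infinity.

If $\Omega$ is not varied, $\omega$ and $A_t$ are $O(f)$ at the horizon. A solution then has $\cQ=0$, so it vanishes. This also gives $e_0=0$ in the kernel.

If $\Omega$ is varied by one unit, the horizon values are $\omega=1$ and $A_t=q\cos\theta$. The harmonics with $\ell>1$ vanish as before. What remains is $\omega(r)$ and $A_t=q\,u(r)\cos\theta$, obeying (\ref{slow}). Multiplying these equations by $\omega_-=\min(\omega,0)$ and $u_-=\min(u,0)$ gives
\be
\int_{r_h}^\infty\Big[r^4\omega_-'^2+2r^6w\,u_-'^2+\frac{4r^4w}{f}(u-\omega)(u_--\omega_-)\Big]dr=0 .
\ee
Each term is non-negative, so $\omega\ge0$ and $u\ge0$. Consequently
\be
{\cal P}u\equiv\frac{(r^6w\,u')'}{r^4w}-\frac{2u}{f}=-\frac{2\omega}{f}\le0,
\ee
and $u>0$ by the strong maximum principle. At large $r$ we have ${\cal P}r^{-s}=[s(s+\sigma-1)-2+o(1)]r^{-s}$, which is positive for $s>s_1$. By comparison,
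\be
u\ge c_s\,r^{-s}\quad\mbox{with } c_s>0,\quad\mbox{for every } s>s_1 .
\label{lower}
\ee
The constancy of $r^4\omega'+2r^6wu'$ gives $\omega=O(r^{-3})$. Since $s_1<2$, the same comparison shows that $u=O(r^{-s})$ for every $0<s<s_1$.

\emph{7. The case $p\le3/2$.} By steps 3--6 the linearization is invertible. The implicit function theorem gives a unique small zero of $(\cE_1,\cE_2,\cE_3)$, depending smoothly on $(S,\Omega,q,\alpha,\beta)$. It solves (\ref{eom}) by step 4, and it is smooth by elliptic regularity. For $\Omega=0$ the theorem also applies within the spherically symmetric fields, so by uniqueness the solution is (\ref{static}) in some radial coordinate. Uniqueness also shows that $\Omega\to-\Omega$ is time reversal.

The ADM mass is well defined because $\delta>1/2$ and $T_{\mu\nu}=O(r^{-4p})$ \cite{bartnik}. By the constraints, $M$ and $J$ are surface integrals at finite radius plus absolutely convergent volume integrals, so they are smooth in the parameters. Appendix B shows that $\partial J/\partial\Omega>0$ at $\Omega=0$, so $J$ can replace $\Omega$ as a parameter.

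\emph{8. The case $p>3/2$.} Now $s_1<1$. Choose a non-exceptional $\eta\in(-1/2,0)$ with $s_1<1+\eta$. Write $\chi=(h_{\tau\varphi},a_\tau,\Omega)$, and let $\chi_+$ denote the even fields and the other parameters. Let $\cE_-(\chi_+,\chi)$ be the odd part of $(\cE_1,\cE_2)$ with the gauge term left out. That term has no odd part at linear order, and no gauge condition is imposed here.

The derivative $\partial_\chi\cE_-$ at the static solution is Fredholm at weight $\eta$ by step 3. It is injective by step 6, because (\ref{lower}) is incompatible with $u=O(r^{-1-\eta})$. Hence it is bounded below. The coefficients of $\partial_\chi\cE_-$ are smooth functions of the parameters and of the quantities (\ref{small}), which are controlled by the norm of ${\cal X}_0$. So its operator norm at weight $\eta$ changes little on a small neighbourhood in ${\cal X}_0$.

Time reversal gives $\cE_-(\chi_+,0)=0$. A solution in this neighbourhood thus satisfies
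\be
0=\cE_-(\chi_+,\chi)=\Big[\int_0^1\partial_\chi\cE_-(\chi_+,s\chi)\,ds\Big]\chi .
\ee
The operator in brackets is bounded below and ${\cal X}_0\subset{\cal X}_\eta$, so $\chi=0$. This completes the proof of (I).

\section*{Appendix B: Moment of inertia}

By step 6, the derivative of the solution with respect to $\Omega$ at $\Omega=0$ obeys (\ref{slow}), and $u=O(1/r)$. The Komar integral gives $-r^4\omega'\to6I$ at infinity, so $-r^4\omega'-2r^6wu'=6I$ everywhere. For these fields (\ref{Q}) is
\be
\cQ[\omega,u]=\frac16\int_{r_h}^\infty\Big[r^4\omega'^2+2r^6w\,u'^2+\frac{4r^4w}{f}(u-\omega)^2\Big]dr ,
\label{Q1}
\ee
and integration by parts gives $\cQ=I$. Since $\cQ$ is convex, $I$ is its minimum over decaying pairs with $\omega(r_h)=u(r_h)=1$. In particular $I>0$.

Take the Newman--Janis profiles $u_0=r_h^2/r^2$ and $\omega_0=(1-f)u_0$ as a trial pair. They satisfy $(r^4\omega_0')'=-4r^4wu_0$. Define
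\be
W(r)=\int_r^\infty r^2w\,dr=\frac12r^3\cL+\frac32(M-m),\qquad \vartheta=\frac{W}{r^3w}.
\ee
Integrating by parts, we find
\bea
I\le I_+\equiv\cQ[\omega_0,u_0]&=&\frac{r_h^3}{2}+\frac23r_h^5\cL(r_h)+r_h^4\int_{r_h}^\infty\cL\,dr\nn\\
&=&Mr_h^2+\frac43r_h^4\int_{r_h}^\infty w(1-\vartheta)\,dr .
\label{up}
\eea
For a lower bound, write the minimizer as $(\omega_0+\omega_1,u_0+u_1)$. The terms of $\cQ$ linear in $\omega_1$ cancel. Dropping two non-negative quadratic terms, we get
\be
6(I-I_+)\ge\int_{r_h}^\infty w\left[2r^6u_1'^2-8r_h^2r^3(1-\vartheta)u_1'\right]dr\ge-8r_h^4\int_{r_h}^\infty w(1-\vartheta)^2dr .
\ee
Therefore
\be
\frac43r_h^4\int_{r_h}^\infty w\,\vartheta(1-\vartheta)\,dr\le I-Mr_h^2\le\frac43r_h^4\int_{r_h}^\infty w\,(1-\vartheta)\,dr .
\label{two}
\ee
As a check, Maxwell theory has $\vartheta=1$, and both bounds give the Kerr--Newman value.

For the Bardeen black hole, with $x=g^2/r^2<1/2$,
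\be
r^3w=\frac{15Mx}{2(1+x)^{7/2}},\qquad W=\frac{3M}{2}\left[1-(1+x)^{-5/2}\right],\qquad \vartheta=\frac{(1+x)\left[(1+x)^{5/2}-1\right]}{5x}.
\ee
Taylor's theorem gives $\frac12\le\vartheta\le\frac12(1+x)(1+\frac34x+\frac18x^2)\le\frac12+\frac98x$. Using $dr/r^3=-dx/2g^2$ in (\ref{two}), we obtain
\be
\frac1{x_h}\int_0^{x_h}\frac{1-(1+x)^{-5/2}}{x}\;x\Big(\frac12-\frac98x\Big)dx\le\frac{I}{Mr_h^2}-1\le\frac1{x_h}\int_0^{x_h}\frac52\,x\,dx .
\ee
In the left integral the first factor is positive and decreasing, and the rest has the primitive $x^2(2-3x)/8\geq 0$. An integration by parts now gives (\ref{bounds}).

It remains to prove (\ref{mono}). Let $D=\alpha\,\partial_\alpha$ at fixed $M,q,\beta$ and $\rho=r/r_h$, and put $b=2r^2\cL$. Then $\rho f=\int_1^\rho(1-b)\,d\rho$ and $4\pi r_hT_H=1-b_h$, where $b_h=3x_h/(1+x_h)<1$. Differentiating $m(r_h)=r_h/2$ and using (\ref{ids}), we find
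\be
\mu\equiv-D\ln r_h=\frac{(1+x_h)^{3/2}-1}{1-b_h},\qquad Db=b+4\mu r^2w\Big(1-\frac{\cL}{w}\Big).
\ee
By (\ref{wv}) we have $\frac25\le1-\cL/w\le\frac35$ and $0<v\le\frac32$. So $b$ and $r^2w$ decrease with $r$, and $0<Db\le\frac32Db_h$. With $n=Db_h/(1-b_h)$, it follows that
\be
D\ln T_H=\mu-n,\qquad -D\ln f\le\frac32n,\qquad D\ln(r^2w)=1+2v\mu\le1+3\mu .
\label{D}
\ee
Also $2\mu\ge b_h/(1-b_h)$ and $n\ge b_h/(1-b_h)$.

In the variable $\rho$, the functional (\ref{Q1}) is
\be
\cQ=\frac{r_h^3}{6}\int_1^\infty\Big[\rho^4(\partial_\rho\omega)^2+2\rho^2\,(r^2w)\Big(\rho^2(\partial_\rho u)^2+\frac{2(u-\omega)^2}{f}\Big)\Big]d\rho .
\ee
Let ${\cal R}$ be the ratio of the integral of the second term to that of the first, at the minimizer. The first term contributes at least $r_h^3/2$ to $I$, by the Cauchy--Schwarz inequality. Since $b$ decreases, $\int_{r_h}^\infty\cL\,dr\le r_h\cL(r_h)$, and (\ref{up}) gives ${\cal R}\le\frac53b_h$.

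Because $I$ is a minimum, $DI$ is obtained by differentiating $\cQ$ with $\omega(\rho)$ and $u(\rho)$ held fixed. With (\ref{D}) this gives
\be
D\ln(IT_H)\le-2\mu-n+\frac{{\cal R}}{1+{\cal R}}\Big(1+3\mu+\frac32n\Big)=\frac{{\cal R}-(1-{\cal R}/2)(2\mu+n)}{1+{\cal R}} .
\ee
Here $1-{\cal R}/2\ge1-b_h$ and $2\mu+n\ge2b_h/(1-b_h)$. The numerator is therefore at most $\frac53b_h-2b_h<0$, which proves (\ref{mono}).

\begin{thebibliography}{99}
\bibitem{bek}
J. D. Bekenstein, Phys. Rev. D {\bf 7}, 2333 (1973); S. W. Hawking, Commun. Math. Phys. {\bf 43}, 199 (1975).
\bibitem{bardeen}
J. M. Bardeen, in {\it Proceedings of GR5} (Tbilisi, 1968).
\bibitem{abg}
E. Ay\'on-Beato and A. Garc\'{\i}a, Phys. Lett. B {\bf 493}, 149 (2000).
\bibitem{review}
C. Lan, H. Yang, Y. Guo and Y.-G. Miao, arXiv:2303.11696.
\bibitem{sharif}
M. Sharif and W. Javed, J. Korean Phys. Soc. {\bf 57}, 217 (2010).
\bibitem{ma}
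M.-S. Ma and R. Zhao, Class. Quantum Grav. {\bf 31}, 245014 (2014).
\bibitem{singh}
D. V. Singh and S. Siwach, arXiv:1909.11529.
\bibitem{zhang}
Y. Zhang and S. Gao, Class. Quantum Grav. {\bf 35}, 145007 (2018).
\bibitem{gulin}
L. Gulin and I. Smoli\'c, Class. Quantum Grav. {\bf 35}, 025015 (2018).
\bibitem{fan}
Z.-Y. Fan and X. Wang, Phys. Rev. D {\bf 94}, 124027 (2016).
\bibitem{ortin}
G. Barbagallo and T. Ort\'{\i}n, arXiv:2605.02813.
\bibitem{tosh}
B. Toshmatov, B. Ahmedov, N. Isamadinova and C. Yuan, arXiv:2610.08099.
\bibitem{rasheed}
D. A. Rasheed, arXiv:hep-th/9702087.
\bibitem{bjs}
A. Bokuli\'c, T. Juri\'c and I. Smoli\'c, Phys. Rev. D {\bf 103}, 124059 (2021).
\bibitem{bambi}
C. Bambi and L. Modesto, Phys. Lett. B {\bf 721}, 329 (2013).
\bibitem{li}
Q.-Q. Li, Y. Zhang and H. Iminniyaz, arXiv:2610.37194.
\bibitem{rodrigues}
M. E. Rodrigues and E. L. B. Junior, Phys. Rev. D {\bf 96}, 128502 (2017).
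\bibitem{kts}
D. Kubiz\v n\'ak, T. Tahamtan and O. Sv\'{\i}tek, Phys. Rev. D {\bf 105}, 104064 (2022), arXiv:2203.01919.
\bibitem{garcia}
A. A. Garc\'{\i}a-D\'{\i}az, arXiv:2112.06302; E. Ay\'on-Beato, arXiv:2203.12809.
\bibitem{modmax}
J. Barrientos, A. Cisterna and C. Herdeiro, arXiv:2611.36214.
\bibitem{hayward}
S. A. Hayward, Phys. Rev. Lett. {\bf 96}, 031103 (2006).
\bibitem{bch}
J. M. Bardeen, B. Carter and S. W. Hawking, Commun. Math. Phys. {\bf 31}, 161 (1973); D. Sudarsky and R. M. Wald, Phys. Rev. D {\bf 46}, 1453 (1992); V. Iyer, Phys. Rev. D {\bf 55}, 3411 (1997).
\bibitem{cdk}
P. T. Chru\'sciel, E. Delay and P. Klinger, Class. Quantum Grav. {\bf 35}, 035007 (2018).
\bibitem{deturck}
D. M. DeTurck, Invent. Math. {\bf 65}, 179 (1981); A. Adam, S. Kitchen and T. Wiseman, Class. Quantum Grav. {\bf 29}, 165002 (2012).
\bibitem{lm}
R. B. Lockhart and R. C. McOwen, Ann. Scuola Norm. Sup. Pisa Cl. Sci. {\bf 12}, 409 (1985); for H\"older spaces, V. G. Maz'ya and B. A. Plamenevskii, Math. Nachr. {\bf 81}, 25 (1978).
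\bibitem{rw}
T. Regge and J. A. Wheeler, Phys. Rev. {\bf 108}, 1063 (1957).
\bibitem{moreno}
C. Moreno and O. Sarbach, Phys. Rev. D {\bf 67}, 024028 (2003).
\bibitem{bartnik}
R. Bartnik, Commun. Pure Appl. Math. {\bf 39}, 661 (1986).
\end{thebibliography}
\end{document}
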